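# Complete and compact multiply warped metrics with harmonic curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derdzinski and Piccione classified, locally, the maximally warped metrics with harmonic curvature and simple Ricci spectrum. They showed that some open set of these metrics is complete, and asked whether any can be compact. We give a necessary and sufficient condition for completeness, determine the asymptotics of all complete examples, and construct complete examples with arbitrarily prescribed necks. Every complete example has infinite volume, so none is compact. For Einstein fibres of arbitrary dimensions, we determine exactly which dimensions allow compact examples.

## 1. Introduction

A Riemannian manifold has *harmonic curvature* if $\operatorname{div}R=0$ or, equivalently, its Ricci tensor is a Codazzi tensor. Its scalar curvature $s$ is then constant. Manifolds are connected throughout. We consider the metrics

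$$g=dt^2+\sum_{j=1}^m f_j(t)^2h_j\quad\text{on }I\times F_1\times\dots\times F_m,\tag{1}$$

where $f_j>0$, $\dim F_j=p_j$, and $\operatorname{Ric}_{h_j}=\kappa_jh_j$ with constants $\kappa_j$. If $p_j=1$, we take $h_j=dx_j^2$ and $\kappa_j=0$. Put

$$L_j=\dot f_j/f_j,\qquad k_j=\ddot f_j/f_j .$$

Harmonicity of the curvature is the ODE system (3) below. A *solution* always means a maximal solution, with domain $I$. The system is invariant under $t\mapsto\pm t+\text{const}$, relabelling of the fibres, and constant rescaling of those $f_j$ with $p_j=1$. We use these symmetries freely. A solution is called

- *generic* if the Ricci eigenvalues along $\partial_t,TF_1,\dots,TF_m$ are pairwise distinct at some point;
- *entire* if $I=\mathbb R$;
- *axial* if, up to symmetries, $p_1=1$, $\inf I=0$, $f_1$ extends near $0$ to an odd analytic function with $\dot f_1(0)=1$, and the other $f_j$ extend to even positive analytic functions;
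- *completable* if some open subset of (1) is isometric to an open subset of a complete manifold with harmonic curvature.

An axial metric extends smoothly over $t=0$, with $(t,x_1)$ as polar coordinates.

### Previous results

Derdzinski and Piccione [DP1] studied $n$-manifolds, $n\ge3$, with harmonic curvature whose Ricci tensor has $n$ distinct eigenvalues at some point. These have at most $n-1$ local warped-product decompositions. We call them *maximally warped* if they have $n-1$. The main results of [DP1] are as follows.

- The local types of maximally warped manifolds correspond to the generic solutions with $m=n-1$ and all $p_j=1$. They form a moduli space of dimension $2n-3$ (Theorem 5.6, Remark 5.7).
- Solutions sufficiently close to certain isotropic ones are entire. Hence some nonempty open part of the moduli space is complete (Theorems 7.2, 7.3).

That paper also proves $s<0$ for nonconstant entire solutions. It leaves open whether a compact maximally warped manifold exists.

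The later papers [D3] (dimension four) and [H] (zero radial Weyl curvature) concern local structure, and I know of no improvement of the global results of [DP1]. For higher-dimensional fibres, compact warped products with harmonic curvature are known on $S^1\times F$ [D1] and over closed surfaces, including $S^2\times F$ [D2, DP2]. See also [B, Chapter 16].

### New results

In Theorems A and B, all $p_j=1$ and $m=n-1\ge2$.

**Theorem A.** *For a generic solution the following are equivalent.*

1. *It is completable.*
2. *The metric (1) has bounded curvature.*
3. *All $f_j$ are convex on $I$, or the solution is axial and all $f_j$ are nondecreasing.*
4. *It is entire, or it is axial with $I=(0,\infty)$.*

*Every complete maximally warped manifold has $s<0$, infinite volume, and universal cover diffeomorphic to $\mathbb R^n$. In particular, there is no compact maximally warped manifold in any dimension.*

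Identify a solution defined at $t=0$ with its initial data $(L(0),k(0))\in\mathbb R^{2m}$. Let $\mathcal E$ be the set of entire solutions. Let $\mathcal A$ be the set of solutions for which every $f_j$ has a nondegenerate local minimum somewhere in $I$. The *neck* of a strictly convex function $f_j$ on $\mathbb R$ is the point $\tau_j\in[-\infty,\infty]$ such that $\dot f_j<0$ on $(-\infty,\tau_j)$ and $\dot f_j>0$ on $(\tau_j,\infty)$.

**Theorem B.**

(a) *The set $\mathcal A$ is open, $\mathcal E$ is closed, and $\mathcal A\subset\mathcal E$. The set of completable generic solutions differs from $\mathcal A$ by a null set.*

(b) *For every $\tau\in[-\infty,\infty]^m$ and $c\in(0,\infty)^m$ there is an entire solution with strictly convex $f_j$, necks $\tau_j$, and $k_j(0)=c_j$. Its metric is complete and has negative Ricci curvature. If the pairs $(\tau_j,c_j)$ are distinct, it is generic, locally irreducible, not Ricci-parallel and, for $n\ge5$, not conformally flat.*

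(c) *At each infinite end of $I$, the curvature of a completable generic solution converges to that of $\mathbb H^{r+1}\times\mathbb R^{m-r}$, scaled to scalar curvature $s$, for some $1\le r\le m$. For solutions in $\mathcal A$, $r=m$ at both ends.*

(d) *Whenever $c_2,\dots,c_m>0$ and $c_1+\dots+c_m>0$, there is an axial solution with $k(0)=c$ and $I=(0,\infty)$. It is generic for $c$ outside a proper algebraic subset.*

The compactness question also has a sharp answer for arbitrary fibre dimensions.

**Theorem C.** *For $m\ge1$ and positive integers $p_1,\dots,p_m$, the following are equivalent.*

1. *Some compact manifold with harmonic curvature has an open subset carrying a generic metric (1) with these fibre dimensions and all $f_j$ nonconstant.*
2. *At most two of the $p_j$ equal $1$, and at least one exceeds $1$.*

*More precisely, let $d\in\{1,2,3\}$, $m\ge d$, and $p_i=1$ for $i<d$. Let $F_d,\dots,F_m$ be any compact Einstein manifolds of positive scalar curvature. Then such metrics exist on $S^d\times F_d\times\dots\times F_m$. They are locally irreducible, not Ricci-parallel and, for $m\ge2$, not conformally flat.*

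For example, $S^3\times S^2\times\dots\times S^2$ carries such metrics with three simple Ricci eigenvalues and all others double. Existence for the types $(p)$ and $(1,p)$ should be attributed to [D1, D2, DP2].

We also weaken the hypothesis of the local theorem of [DP1]: any $n-1$ commuting Killing fields suffice (Proposition 3). We do not claim uniqueness in Theorem B(b). Nor do we settle the broader question in [DP1] about compact manifolds with simple Ricci spectrum and no symmetry assumption.

### Standard facts used

- **(F1)** Metrics with harmonic curvature are real-analytic [DG].
- **(F2)** On a simply connected analytic Riemannian manifold, Killing fields on connected open sets extend globally [N].
- **(F3)** Complete simply connected analytic Riemannian manifolds with isometric open subsets are isometric [KN, Ch. VI, Cor. 6.4].
- **(F4)** A metric on $S^3$ with harmonic curvature is round. Indeed, it is conformally flat with constant scalar curvature [B, 16.4], hence conformal to a round metric [K], hence round [O].

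We call a linear ODE system *cooperative* if its off-diagonal coefficients are nonnegative. Such a system preserves both nonnegativity and positivity forward in time.

## 2. The equations

Put

$$V=\prod f_j^{p_j},\quad H=\frac{\dot V}{V}=\sum p_jL_j,\quad N=\sum p_jL_j^2,\quad H_j=H-L_j,\quad N_j=N-L_j^2 .$$

For unit vectors $e_j$ tangent to $F_j$, the sectional curvatures are

$$K(\partial_t,e_j)=-k_j,\qquad K(e_i,e_j)=-L_iL_j\quad(i\neq j).$$

If all $p_j=1$, these are the eigenvalues of the curvature operator. The eigenvalues of $-\operatorname{Ric}$ along $\partial_t$ and $TF_j$ are

$$\nu_0=\sum p_jk_j=\dot H+N,\qquad \nu_j=k_j+L_jH_j-\kappa_jf_j^{-2}.$$

The only nontrivial components of the Codazzi equation are

$$\dot\nu_j=L_j(\nu_0-\nu_j),\qquad\text{that is,}\qquad (f_j\nu_j)^{\boldsymbol\cdot}=\nu_0\dot f_j.\tag{2}$$

Since $\dot H_j=\nu_0-k_j-N_j$, they are equivalent to

$$\dot L_j=k_j-L_j^2,\qquad \dot k_j=-H_jk_j+(N_j-\kappa_jf_j^{-2})L_j .\tag{3}$$

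When all $p_j=1$, this is the system of [DP1], with $y_j=-L_j$. Constancy of $s=-\nu_0-\sum p_j\nu_j$ gives

$$\dot\nu_0=\sum p_jL_j(\nu_j-\nu_0).\tag{4}$$

A generic solution with all $f_j$ nonconstant is not Ricci-parallel, by (2). It is also locally irreducible. Indeed, in a local product decomposition the simple eigenvector $\partial_t$ lies in one of the parallel distributions. That distribution then contains every $\nabla_{e_j}\partial_t=L_je_j$.

**Lemma 1.** *Let $p_j=1$ and let $f_j$ be nonconstant.*

(a) *If $\dot f_j,\ddot f_j\ge0$ at $t_0$, the same holds for $t\ge t_0$.*

(b) *If $\dot f_j,\ddot f_j\le0$ at some point, then $\sup I<\infty$.*

(c) *The function $\dot f_j$ cannot tend to $0$ at both ends of a subinterval of $I$.*

*Proof.* Put $w=V/f_j^2$, $\alpha=\dot f_j$ and $\beta=w\ddot f_j$. By (3),

$$\dot\alpha=\beta/w,\qquad \dot\beta=wN_j\alpha .\tag{5}$$

This system is cooperative, and $(\alpha,\beta)$ never vanishes. This gives (a).

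In (b), $\alpha$ and $\beta$ are subsequently nonincreasing and $\alpha$ becomes negative. So $f_j$ cannot stay positive forever.

In (c), $|\alpha|$ would have a positive interior maximum. There $\beta=0$, so $|\alpha|$ is nondecreasing from that point on, a contradiction. ∎

**Lemma 2.**

(a) *Let $p_1=1$. For any $c\in\mathbb R^m$ and $\kappa_2,\dots,\kappa_m$, there is a unique axial solution with $k(0)=c$ and $f_j(0)=1$ for $j\ge2$. It depends analytically on $(c,\kappa)$. For $j\geq 2$ we have $L_j=c_jt+O(t^3)$, and $L_j\equiv0$ if $c_j=0$.*

(b) *If all $p_j=1$ and $k$ is bounded near a finite endpoint of $I$, then the solution is axial at that endpoint.*

*Proof.* (a) Write $L_1=t^{-1}+tz_1$ and, for $j\ge2$, $L_j=tz_j$ and $a_j=\kappa_jf_j^{-2}$. For $Y=(z,k,a)$, system (3) becomes

$$t\dot Y+DY=t^2G(t^2,Y)$$

with $G$ polynomial. The constant matrix $D$ is zero on the variables $a_j$. On $(z_1,k_1)$ and on $(z_j,k_j)$, $j\ge2$, it is respectively

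$$\begin{pmatrix}3&-1\\0&0\end{pmatrix},\qquad\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.$$

So $D$ is diagonalizable with nonnegative eigenvalues. Integrating $(t^DY)^{\boldsymbol\cdot}=t^{D+1}G$ shows that the solutions bounded near $0$ are exactly the bounded solutions of

$$Y(t)=Y_0+t^2\int_0^1\sigma^{D+1}G\big(\sigma^2t^2,Y(\sigma t)\big)\,d\sigma,\qquad Y_0\in\ker D .$$

For small $\delta$, the right side is a contraction on a prescribed ball about $Y_0$ in the bounded continuous functions on $(0,\delta)$. The same holds, locally uniformly in complex $Y_0$, in the bounded even holomorphic functions on $|t|<\delta$. Thus each $Y_0$ determines a unique bounded solution, which is even in $t$ and analytic in $(t,Y_0)$.

The condition $Y_0\in\ker D$ says that $k_1=3z_1$ and $k_j=z_j$ at $0$. Also, the subspace $z_j=k_j=0$ is invariant for each $j\geq2$. This proves (a).

(b) Let the endpoint be $0=\inf I$. Since $\ddot f_j=k_jf_j$, each pair $(f_j,\dot f_j)$ has a nonzero limit at $0$. If $f_j(0)=0$, then $L_j=t^{-1}+O(t)$. Otherwise $L_j$ is bounded.

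By maximality, some $f_j$ vanishes at $0$. Only one does, say $f_1$, because $\sum_{i\ne j}L_iL_j=-s-2\sum k_j$ is bounded.

For $j\ge2$, the function $\beta$ in (5) is bounded, while $wN_j\sim C/t$ with $C>0$. Hence $\dot f_j(0)=0$ and $L_j=O(t)$. So $Y$ is bounded, and the proof of (a) applies. ∎

**Proposition 3.** *Let an $n$-manifold with harmonic curvature have $n$ distinct Ricci eigenvalues at some point. Suppose that some connected open subset carries $n-1$ linearly independent commuting Killing fields. Then, on some open subset, the metric has the form (1) with all $p_j=1$. In particular, it is maximally warped.*

*Proof.* By (F1), we may work near a point of that subset where the operator $P=-\operatorname{Ric}$ has simple spectrum. If a Killing field $X$ vanishes there, the skew operator $\nabla X$ commutes with $P$ and so is zero. Hence $X\equiv0$. The given fields are therefore pointwise independent.

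Their flows and a geodesic normal to their orbits give coordinates with $g=dt^2+\sum g_{ij}(t)\,dx_i\,dx_j$. The isometry $x\mapsto-x$ shows that $P\partial_t=\nu_0(t)\partial_t$.

Let $A=\nabla\partial_t$. On $\partial_t^\perp$, the Codazzi equation gives $\nabla_{\partial_t}P=(\nu_0-P)A$. The left side is symmetric, so $[P,A]=0$. The unit eigenvectors $e_j$ of $P$ thus satisfy $Ae_j=L_j(t)e_j$ for some functions $L_j$. They also diagonalize $\nabla_{\partial_t}P$, so $\nabla_{\partial_t}e_j=0$.

Choose $f_j>0$ with $\dot f_j=L_jf_j$. The fields $f_je_j$ commute with $\partial_t$ and with all $\partial_{x_i}$, so they are constant combinations of the $\partial_{x_i}$. A linear change of the $x_i$ gives (1). ∎

## 3. Convexity and a priori bounds

In Sections 3–6, all $p_j=1$ and $m\ge2$. Then (3) is a polynomial system for $(L,k)$. With $Q=\sum_{j=0}^m\nu_j^2$, the formulas of Section 2 give

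$$(VL_j)^{\boldsymbol\cdot}=V\nu_j,\qquad \dot H=\sum_{j\ge1}\nu_j-H^2=-\tfrac12(s+H^2+N),\tag{6}$$

$$\dot Q=-2\sum_{j\ge1}L_j(\nu_j-\nu_0)^2 .\tag{7}$$

**Lemma 4.** *If all $L_j\ge0$ on $[t_0,\sup I)$, then $\sup I=\infty$ and $(L,k)$ is bounded on $[t_0,\infty)$.*

*Proof.* By (7), all $\nu_j$ are bounded. By (6), $H$ is then bounded above, and $0\le L_j\le H$. Finally, $k_j=\nu_j-L_jH_j$. ∎

The next estimate controls the decreasing warping functions.

**Lemma 5.** *Suppose that all $f_i$ are convex on $I$, and put $b=\sup I$. If $L_j<0$ on $[t_0,b)$ and $\nu_j(t_0)<0$, then $\nu_j<0$ on $[t_0,b)$, $b<\infty$, and $\int_{t_0}^b|L_j|\,dt<\infty$.*

*Proof.* Since $\nu_0\ge0$, equation (2) shows that $f_j\nu_j=\ddot f_j+\dot f_jH_j$ is nonincreasing on $[t_0,b)$. So $\nu_j<0$, and $|\dot f_j|H_j$ has a positive lower bound there.

Both $f_j$ and $|\dot f_j|$ are nonincreasing. Hence $H_j\ge\delta$ and $|L_j|H_j\ge\delta$ for some $\delta>0$. As $N_j\ge H_j^2/(m-1)$, equation (3) gives

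$$\dot k_j\le-\frac{H_j^2|L_j|}{m-1}\le-\frac{\delta^2}{m-1}\max(1,|L_j|).$$

Integrate and use $k_j\ge0$. ∎

**Lemma 6.** *If all $f_j$ are convex on $I$, then $k$ is bounded near each finite endpoint of $I$.*

*Proof.* Let $b=\sup I<\infty$. Let $\mathcal B$ be the set of indices to which Lemma 5 applies for some $t_0$.

If $j\notin\mathcal B$, then near $b$ either $\nu_j\ge0$ or $L_j\ge0$. In the second case, (2) gives $\dot\nu_j\ge0$ whenever $\nu_j\le0$. So in both cases $\nu_j$ is bounded below near $b$.

Put $y=\sum_{j\in\mathcal B}|\nu_j|$. Near $b$ we have $\nu_0=-s-\sum_{j\geq1}\nu_j\le C+y$ for some $C>0$, and

$$\dot y=\sum_{j\in\mathcal B}|L_j|(\nu_0+|\nu_j|)\le(C+2y)\sum_{j\in\mathcal B}|L_j| .$$

By Lemma 5 and Gronwall's inequality, $y$ is bounded. Hence so is $\nu_0$, and $0\le k_j\le\nu_0$. ∎

**Proposition 7.** *For an entire solution, each $f_j$ either is constant or satisfies $\ddot f_j>0$ and $\nu_j>0$ everywhere. Unless all $f_j$ are constant, $s<0$. There is $\theta=\theta(m)>0$ such that every entire solution satisfies*

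$$0\le k_j\le|s|,\qquad L_j^2\le|s|,\qquad \nu_0\ge\theta|s| .\tag{8}$$

*The sets $\mathcal E\cap\{\sum k_j\le C\}$ are compact. In particular, $\mathcal E$ is closed.*

*Proof.* Let $f_j$ be nonconstant. If $\ddot f_j(t_0)\le0$, we may reverse time to arrange $\dot f_j(t_0)\le0$, contradicting Lemma 1(b). Thus $\ddot f_j>0$, and so $\nu_0>0$.

If the neck $\tau_j$ is finite, then (2) gives $f_j\nu_j\ge\ddot f_j(\tau_j)>0$. Otherwise we may assume $L_j<0$ on $\mathbb R$. Then $\nu_j\ge0$ by Lemma 5, and $f_j\nu_j$ is strictly decreasing, so again $\nu_j>0$.

For constant $f_j$ we have $\nu_j=0$. Therefore $-s\ge\nu_0\ge k_j\ge0$ for all $j$. The inequality $\dot L_j\le|s|-L_j^2$ on $\mathbb R$ forces $L_j^2\le|s|$, since otherwise $L_j$ blows up in one time direction.

A limit of uniformly bounded entire solutions is entire, so $\mathcal E\cap\{|s|\le C\}$ is compact. Hence $\nu_0$ has a positive minimum $\theta$ on $\mathcal E\cap\{s=-1\}$. Time translation and the scaling

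$$(L(t),k(t))\mapsto(aL(at),a^2k(at))$$

give $\nu_0\ge\theta|s|$ in general. The last assertion follows. ∎

## 4. Asymptotics

The equilibria of (3) satisfy $k_j=L_j^2$ and $L_j(N-HL_j)=0$. For a given $s<0$ there are finitely many, namely

$$L=\pm q\,\mathbf 1_J,\qquad k=q^2\,\mathbf 1_J,\qquad r=|J|\ge1,\qquad q=\sqrt{\frac{|s|}{r(r+1)}} .\tag{9}$$

Here $\mathbf 1_J$ is the indicator vector of $J\subset\{1,\dots,m\}$. The corresponding metric is that of $\mathbb H^{r+1}\times\mathbb R^{m-r}$.

**Lemma 8.** *An entire solution with $s<0$, constant $Q$, and all $L_j\ge0$ (or all $L_j\le0$) is an equilibrium.*

*Proof.* We may assume that all $L_j\ge0$. By (7) and (2), all $\nu_j$ are constant. Moreover, $\nu_j=\nu_0>0$ for the $r\ge1$ indices with nonconstant $f_j$, and $\nu_j=0$ for the others.

The only nonnegative entire solution of $\dot H=r\nu_0-H^2$ is $H=\sqrt{r\nu_0}$. For those $r$ indices, $L_j$ is then a bounded solution of $\dot L_j=\nu_0-HL_j$ on $\mathbb R$, hence constant. ∎

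**Proposition 9.** *Let $s<0$. Suppose that the solution is entire, or that all $L_j\ge0$ on $I$. Then $(L,k)$ converges to an equilibrium (9) as $t\to\infty$.*

*If the solution is entire and the set $J_+=\{j:\ L_j>0\text{ for large }t\}$ is nonempty, then the limit has $L=+q\,\mathbf 1_{J_+}$.*

*Proof.* The forward orbit is bounded, by Lemma 4 or (8). Its $\omega$-limit set $\Omega$ is therefore compact and connected, and consists of entire solutions with scalar curvature $s$.

Suppose first that all $L_j\ge0$ on $I$, or all $L_j\le0$ on $I$. Then $Q$ is monotone, hence constant on $\Omega$. By Lemma 8, $\Omega$ consists of equilibria, so it is a single point.

It remains to treat entire solutions with $J_+\ne\emptyset$. Let $i\in J_+$. For large $t$, (2) and (8) give $\dot\nu_i\ge0$ whenever $\nu_i\le\theta|s|$. Since $\nu_i>0$, it follows that $\nu_i\ge\delta>0$ for large $t$. By (6) and (8),

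$$(VL_i)^{\boldsymbol\cdot}\ge\delta|s|^{-1/2}\,VL_i .$$

So $VL_i$, and hence $V$, grows exponentially.

For $j\notin J_+$ we have $L_j\le0$, and $|VL_j|$ is nonincreasing by (6). Thus $L_j\to0$ exponentially. By (7), the positive part of $\dot Q$ is integrable, so $Q$ converges.

On $\Omega$, therefore, $Q$ is constant and all $L_j\ge0$. As before, $\Omega$ is a single equilibrium. Its index set is $J_+$, because $\nu_i\ge\delta$ for $i\in J_+$ and $L_j\to0$ otherwise. ∎

## 5. Proof of Theorem A

**Each of conditions 1, 2, 3 implies 4.** The second alternative in condition 3 is handled by Lemma 4. In all other cases $k$ is bounded near each finite endpoint of $I$. This is clear under condition 2, and it is Lemma 6 in the convex case.

Under condition 1, extend a $t$-line to a geodesic $\gamma:\mathbb R\to M$ of the complete manifold, and extend the $e_j$ by parallel transport. Then $-K(\dot\gamma,e_j)$ is analytic on $\mathbb R$. It agrees with $k_j$ on a subinterval, hence on $I$, which gives the bound.

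By Lemma 2(b), the solution is axial at each finite endpoint. Suppose that both endpoints are finite. At each of them exactly one $f_i$ vanishes, and all other $\dot f_j$ vanish. By Lemma 1(c), every $f_j$ that vanishes at neither endpoint is constant. There are two cases.

- If $f_1$ vanishes at both endpoints, then $\nu_0\equiv\nu_1$.
- If $f_1$ vanishes at one endpoint and $f_2$ at the other, then $dt^2+f_1^2dx_1^2+f_2^2dx_2^2$ is a smooth metric with harmonic curvature on $S^3$. By (F4), again $\nu_0\equiv\nu_1$.

Both cases contradict genericity. So condition 4 holds.

**Condition 4 implies 1, 2, 3.** The metric is defined on $\widetilde M=\mathbb R\times\mathbb R^m$ or, after adding the axis, on $\widetilde M=\mathbb R^2\times\mathbb R^{m-1}$. It is complete, because $t$ is $1$-Lipschitz and $g$ is uniformly equivalent to the Euclidean metric wherever $t$ is bounded. This gives condition 1.

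For entire solutions, conditions 2 and 3 follow from Proposition 7.

For axial solutions, $\dot f_j(0)\ge0$ for all $j$. If $\dot f_j$ were negative somewhere, there would be a point with $\dot f_j<0$ and $\ddot f_j<0$, contradicting Lemma 1(b). This gives condition 3, and Lemma 4 then gives condition 2.

Now let $M$ be complete and maximally warped. By [DP1, Theorem 5.6] and (F3), its universal cover is one of the manifolds $\widetilde M\cong\mathbb R^n$ above.

**The scalar curvature is negative.** By Proposition 7, only the axial case needs proof. Genericity requires some $f_j$ with $j\ge2$ to be nonconstant, say $f_2$. Then $k_2(0)>0$, by Lemma 2(a) and monotonicity.

Put $y=(V/f_2)^{1/2}$. By (5), $y^2k_2=\beta\ge\delta>0$ for $t\ge1$. If $s\ge0$, then (6) gives

$$\dot H_2\le-\tfrac12(H_2+L_2)^2-\tfrac12L_2^2-k_2+L_2^2\le-\tfrac12H_2^2-k_2 .$$

That is, $2\ddot y\le-k_2y\le-\delta/y$ for $t\geq1$. So $y$ is concave and $y\le Ct$ there. Since $\int^\infty dt/t=\infty$, we get $\dot y\to-\infty$, contradicting $y>0$.

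**The volume is infinite.** By (2) and genericity, the $\nu_j$ are not all constant. So some $\Phi=\operatorname{tr}(\operatorname{Ric}^l)$ is a nonconstant analytic function of $t$. Every isometry $\psi$ of $\widetilde M$ preserves $\Phi$, hence also the line field $\mathbb R\partial_t$.

In the axial case, this line field has no continuous extension to any point of the axis. So $\psi$ preserves the axis, and hence the distance $t$ from it.

In the entire case, $t\circ\psi=\pm t+\text{const}$. A nontrivial translation would make $\Phi$ periodic, whereas $\Phi$ has a limit at $\infty$ by Proposition 9.

Thus $t$ descends to $M$ or to a double cover of $M$. There the flow of $\partial_t$ identifies $\{t\geq1\}$ with $[1,\infty)\times\Sigma$, where $\Sigma=\{t=1\}$. This set has volume

$$\operatorname{vol}(\Sigma)\int_1^\infty \frac{V(t)}{V(1)}\,dt .$$

In the axial case $V$ is increasing. In the entire case we may choose the direction of $t$ so that $J_+\neq\emptyset$, and then $V\to\infty$. In both cases the volume is infinite. ∎

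## 6. Proof of Theorem B

For a solution in $\mathcal A$, Lemma 1(a) gives $L_j\ge0$ for all $j$ after the last of the minima. Lemma 4, applied in both time directions, shows that $\mathcal A\subset\mathcal E$. By the implicit function theorem, $\mathcal A$ is open and the necks $\tau_j$ are smooth functions on it.

Part (c) follows from Theorem A and Proposition 9.

**Existence in (b).** Consider the smooth map

$$\Psi:\mathcal A\to\mathbb R^m\times(0,\infty)^m,\qquad \Psi=(\tau,k(0)).$$

Suppose that $x_l\in\mathcal A$ and $\Psi(x_l)\to(\tau,c)\in[-\infty,\infty]^m\times(0,\infty)^m$. By Proposition 7, a subsequence converges to an entire solution with $k(0)=c$. All its $f_j$ are strictly convex. Passing to the limit in the signs of the $L_j$ shows that its necks are the $\tau_j$.

This has two consequences: $\Psi$ is proper, and existence for infinite necks follows from existence for finite necks.

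The point $(0,c)$ has exactly one preimage, given by $L(0)=0$ and $k(0)=c$. There $d\tau_j=-dL_j(0)/c_j$, so $d\Psi$ is invertible. The proper map $\Psi$ therefore has degree $1$ modulo $2$. Its target is connected, so it is surjective. Negativity of the Ricci curvature is part of Proposition 7.

**Genericity in (b).** If the pairs $(\tau_j,c_j)$ are distinct, then so are the analytic functions $L_j$. By (2), an identity $\nu_i\equiv\nu_j$ with $1\le i<j$ forces $\nu_0\equiv\nu_j$. So it suffices to exclude $\nu_0\equiv\nu_j$.

In that case $\nu_0$ is constant by (2), and hence so is $H^2-N=-s-2\nu_0$. At an equilibrium (9),

$$H^2-N=|s|\,\frac{r-1}{r+1}\ge0 .$$

Thus the limits at the two ends have the same $r$.

If $H(t_0)=0$ for some $t_0$, it follows that $L(t_0)=0$ and $r=1$. But then all necks equal $t_0$, so $r=m\ge2$ by Proposition 9, a contradiction.

Otherwise we may assume $H>0$ on $\mathbb R$. Proposition 9, applied backward in time, shows that all necks are $-\infty$. Hence all $L_j>0$ and $r=m$. The monotone function $Q$ then has the same limit at both ends, so it is constant. By Lemma 8, all $L_j$ coincide, again a contradiction.

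Irreducibility and $\nabla\operatorname{Ric}\ne0$ were noted in Section 2. For $m\ge4$, conformal flatness would give

$$K(e_1,e_2)+K(e_3,e_4)=K(e_1,e_3)+K(e_2,e_4).$$

This says $(L_1-L_4)(L_2-L_3)\equiv0$, which is false.

**Part (a).** Closedness of $\mathcal E$ is in Proposition 7. Nongeneric initial data lie in a proper algebraic subset of $\mathbb R^{2m}$. By Lemma 2(a), the data of axial solutions lie in finitely many smooth images of open subsets of $\mathbb R^{m+1}$, and $m+1<2m$. By Theorem A, it remains to show that the closed set $\mathcal E\setminus\mathcal A$ is null.

After reversing time if necessary, a nonzero solution in this set has some $L_j\le0$ on $\mathbb R$. It therefore converges to an equilibrium other than $L=+q(1,\dots,1)$. The linearization at each such equilibrium has a positive eigenvalue:

- If some $L_i=0$, the linearized equations for $(L_i,k_i)$ form a closed subsystem. Its matrix $\left(\begin{smallmatrix}0&1\\N&-H\end{smallmatrix}\right)$ has negative determinant.
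- If $L=-q(1,\dots,1)$, consider the invariant plane on which all pairs $(L_j,k_j)$ coincide. The eigenvalues there are $0$ and $(m+1)q$.

The first integral $s$ has no critical points, and eigenvectors for nonzero eigenvalues are tangent to its level sets. Apply the centre-stable manifold theorem within a level set. It shows that the orbits converging to these finitely many equilibria lie in countably many submanifolds of positive codimension. Fubini's theorem finishes the proof.

**Part (d).** Take the solution given by Lemma 2(a). At $t=0$ we have

$$\nu_0=\nu_1=\sum_i c_i>0,\qquad \nu_j=2c_j>0\quad(j\ge2).$$

For small $t>0$, all $L_j$ are positive. As long as all $L_j\ge0$, equations (2) and (4) form a cooperative system for the $\nu_j$, which therefore stay positive. Then each $VL_j$ increases, by (6). So no $L_j$ ever vanishes, and Lemma 4 gives $I=(0,\infty)$.

If $\nu_0\equiv\nu_1$, then (2) and (4) give $\sum_{j\ge2}c_j(2c_j-\sum_ic_i)=0$. Every other coincidence of eigenvalues gives a nontrivial linear relation on $c$ at $t=0$. ∎

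## 7. Proof of Theorem C

### Necessity

If all $p_j=1$, then either $m=1$ and $\nu_0\equiv\nu_1$, or Theorem A excludes compactness. It remains to exclude $p_1=p_2=p_3=1$.

Let $M$ be such a compact manifold. Lift a small part of the given open set to the universal cover $\widetilde M$. Extend a $t$-line to a geodesic $\gamma:\mathbb R\to\widetilde M$, with parallel unit fields $e_j$. By analyticity, all $f_j$ extend to $\mathbb R$ and satisfy

$$\ddot f_j=-K(\dot\gamma,e_j)f_j,\qquad \dot f_i\dot f_j=-K(e_i,e_j)f_if_j\quad(i\ne j).\tag{10}$$

We claim that each of $f_1,f_2,f_3$ has a zero. By symmetry it suffices to treat $f_1$. Using (F2), extend $\partial_{x_1}$ to a Killing field $X$ on $\widetilde M$.

*Step 1: $X$ has a zero.* We adapt the integral argument of [DP1, Theorem 1.4]. Suppose that $X$ has no zeros, and put

$$\phi=|X|,\qquad Z=\tfrac12\phi^{-2}\,\nabla|\nabla\phi|^2 .$$

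On the given open set $Z=L_1k_1\partial_t$, and (5) yields

$$\operatorname{div}Z=k_1^2+N_1L_1^2=\phi^{-4}\,|R(\cdot,X)X|^2 .$$

By analyticity, the first and last expressions agree on all of $\widetilde M$.

On a dense open set, each image of $X$ under a deck transformation is an eigenvector for a simple Ricci eigenvalue. Among any $\dim M+1$ such images, two are therefore pointwise proportional on some open set. Being Killing fields, they are constant multiples of each other. So a finite-index subgroup of the deck group preserves the line $\mathbb RX$.

The field $Z$ is unchanged when $X$ is multiplied by a constant. It thus descends to a compact cover of $M$. Integration gives $N_1L_1^2\equiv0$, which is impossible because $f_1$ and $f_2$ are nonconstant.

*Step 2: $f_1$ has a zero.* Put $u=|X|^2$. By analyticity, $u\circ\gamma=f_1^2$ and $\nabla u\wedge\nabla_{\nabla u}\nabla u=0$. So the gradient lines of $u$ are reparametrized geodesics.

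Choose $x=\gamma(t_0)$ in the given open set with $\dot f_1(t_0)\ne0$. Let $\rho$ be the distance from $x$ to the zero set of $X$. For a regular value $\varepsilon\in(0,u(x))$, take a shortest geodesic from $x$ to $\{u=\varepsilon\}$. Its length is at most $\rho$.

This geodesic arrives tangent to $\nabla u$, so it is a gradient line near its endpoint. By analyticity, its velocity is proportional to $\nabla u$ at $x$ as well. Hence it is part of $\gamma$, and $f_1^2=\varepsilon$ somewhere in $[t_0-\rho,t_0+\rho]$. By Sard's theorem we can let $\varepsilon\to0$, which proves the claim.

*Step 3: the contradiction.* By (10), all zeros of the $f_i$ are simple. At a zero of $f_i$, every other $f_j$ satisfies $\dot f_j=0\ne f_j$. So $\prod f_j$ has at least three zeros. Let $a<b$ be two consecutive ones.

On $(a,b)$, the functions $|f_j|$ solve (3), by analytic continuation. One of $f_1,f_2,f_3$ vanishes at neither $a$ nor $b$. Its derivative then vanishes at both, contradicting Lemma 1(c).

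### Existence

As in [DP2], we bifurcate from Riemannian products. We let all fibres bifurcate simultaneously, dividing each equation by its own amplitude in the manner of [CR].

Write the unit sphere $S^d$, for $d=1,2,3$ respectively, as

$$dt^2,\qquad dt^2+\sin^2t\,dx_1^2,\qquad dt^2+\sin^2t\,dx_1^2+\cos^2t\,dx_2^2 .$$

Put $T=\pi/2^{d-1}$. Our parameters are

$$b\in\mathbb R^{d-1},\qquad \varepsilon=(\varepsilon_d,\dots,\varepsilon_m),\qquad \kappa=(\kappa_d,\dots,\kappa_m).$$

Any positive $\kappa_j$ can be realized by scaling $F_j$.

Consider the solution with $k(0)=(b,\varepsilon)$ defined as follows. For $d\ge2$ it is given by Lemma 2(a). For $d=1$ it is the even solution with $f_j(0)=1$. At $b^0=(-1,\dots,-1)$ and $\varepsilon=0$, it represents the product of the unit sphere and the $F_j$. For nearby parameters it exists up to time $T$ and depends analytically on them.

For $j\ge d$, we have $L_j\equiv0$ when $\varepsilon_j=0$. So $\ell_j=L_j/\varepsilon_j$ is analytic in all variables, and $\ell_j=t+O(t^3)$. We impose the $m$ conditions

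$$\Theta=0,\qquad \ell_j(T)=0\quad(j\ge d).\tag{11}$$

Here $\Theta$ is absent for $d=1$, equals $L_1(T)$ for $d=2$, and equals $(L_1+L_2,\ k_2-k_1)(T)$ for $d=3$.

If (11) holds, uniqueness for (3) makes the solution symmetric under $t\mapsto2T-t$. For $d=3$, this symmetry interchanges $f_1$ and $f_2$, once $f_2$ is rescaled so that $f_2(T)=f_1(T)$. So the solution is $2T$-periodic if $d=1$, and closes smoothly at $2T$ if $d\ge2$. It thus defines a metric with harmonic curvature on $S^d\times F_d\times\dots\times F_m$.

*The fibre conditions.* At $(b,\varepsilon)=(b^0,0)$, equation (3) gives

$$(V\dot\ell_j)^{\boldsymbol\cdot}=V(N-\kappa_j)\ell_j,\tag{12}$$

where $V,H,N$ are those of the unit sphere. There $\dot H+N=1-d$. Hence, if $\ddot\varphi+H\dot\varphi+\lambda\varphi=0$, then $\dot\varphi$ solves (12) with $\kappa_j=\lambda-d+1$.

Choose distinct even integers $l_j\ge2$. With $P_l$ the Legendre polynomials, use the following eigenfunctions:

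| $d$ | $\varphi_j$ | $\lambda_j$ |
|---|---|---|
| $1$ | $\cos l_jt$ | $l_j^2$ |
| $2$ | $P_{l_j}(\cos t)$ | $l_j(l_j+1)$ |
| $3$ | $P_{l_j}(\cos2t)$ | $4l_j(l_j+1)$ |

The numbers $\kappa_j^0=\lambda_j-d+1$ are distinct and greater than $d-1$. At $\kappa=\kappa^0$, the Wronskian $V(\ell_j\ddot\varphi_j-\dot\ell_j\dot\varphi_j)$ is constant and vanishes at $0$. So $\ell_j$ is a nonzero multiple of $\dot\varphi_j$. Since $\dot\varphi_j(T)=0$, conditions (11) hold at $(b^0,0,\kappa^0)$.

Differentiate (12) with respect to $\kappa_j$, multiply by $\ell_j$, and integrate by parts. This gives

$$V(T)\,\dot\ell_j(T)\,\partial_{\kappa_j}\ell_j(T)=\int_0^TV\ell_j^2\,dt>0 .\tag{13}$$

*The base conditions.* At $\varepsilon=0$, $\Theta$ depends only on $b$. We show that $\partial_b\Theta$ is invertible at $b^0$.

For $b=\omega^2b^0$, the base is a round sphere. Then $\Theta=\omega\cot\omega T$ if $d=2$, and $\Theta=(2\omega\cot2\omega T,\,0)$ if $d=3$. In both cases the derivative at $\omega=1$ is nonzero. This settles $d=2$.

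For $d=3$, it remains to find a variation of $b$ that changes $(k_2-k_1)(T)$ to first order. At $\varepsilon=0$ we have

$$\dot k_1=L_2(L_1L_2-k_1),\qquad \dot k_2=L_1(L_1L_2-k_2),$$

and $k_1+k_2+L_1L_2$ is constant in $t$. Vary $b$ in the direction $(-2,1)$. Let $\xi$ and $\eta$ be the resulting variations of $L_1L_2$ and $k_2-k_1$.

Then $\xi(0)=1$, $\eta(0)=3$, and the variation of $k_1+k_2$ is $-\xi$. Linearizing at $L_1=\cot t$, $L_2=-\tan t$ gives

$$\dot\xi\,\sin2t=\eta-3\xi\cos2t,\qquad \dot\eta\,\sin2t=3\xi-\eta\cos2t .$$

This system is cooperative on $(0,T]$, so $\eta(T)>0$, as required.

*Conclusion.* At $\varepsilon=0$, $\ell_j$ depends only on $b$ and $\kappa_j$. The Jacobian of (11) with respect to $(b,\kappa)$ is therefore block triangular. It is invertible by (13) and the preceding paragraph. The implicit function theorem solves (11) for every small $\varepsilon$. Take all $\varepsilon_j\ne0$, so that all $f_j$ are nonconstant.

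It remains to check genericity. As $\varepsilon\to0$, we have $\nu_i\to1-d$ for $0\le i<d$, and $\nu_j\to-\kappa_j^0$ for $j\ge d$. So only $\nu_0,\dots,\nu_{d-1}$ could coincide identically.

If two of them do, then all do, by (2) and the reflection symmetry. Then $\nu_0$ is constant, and (4) becomes

$$\sum_{j\ge d}p_j\varepsilon_j\,\ell_j(\nu_j-\nu_0)=0 .$$

On $[T/2,T]$, the functions $\ell_j(\nu_j-\nu_0)$ converge uniformly to nonzero multiples of the linearly independent functions $\dot\varphi_j$. They are thus linearly independent for small $\varepsilon$, a contradiction.

So the metric is generic, and hence locally irreducible and not Ricci-parallel. If $m\ge2$, the limiting product has two factors of dimension at least $2$ with positive scalar curvature. Its Weyl tensor is therefore nonzero [B, 1.167], and the same holds for small $\varepsilon$. ∎

## References

- **[B]** A. L. Besse, *Einstein Manifolds*, Springer, 1987.
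- **[CR]** M. G. Crandall and P. H. Rabinowitz, Bifurcation from simple eigenvalues, *J. Funct. Anal.* 8 (1971), 321–340.
- **[D1]** A. Derdziński, On compact Riemannian manifolds with harmonic curvature, *Math. Ann.* 259 (1982), 145–152.
- **[D2]** A. Derdziński, Riemannian metrics with harmonic curvature on 2-sphere bundles over compact surfaces, *Bull. Soc. Math. France* 116 (1988), 133–156.
- **[D3]** A. Derdzinski, Harmonic curvature in dimension four, *J. Korean Math. Soc.* 62 (2025), 217–252.
- **[DP1]** A. Derdzinski and P. Piccione, Maximally-warped metrics with harmonic curvature, arXiv:1812.06027.
- **[DP2]** A. Derdzinski and P. Piccione, Harmonic-curvature warped products over surfaces, arXiv:2201.01695.
- **[DG]** D. DeTurck and H. Goldschmidt, Regularity theorems in Riemannian geometry II: Harmonic curvature and the Weyl tensor, *Forum Math.* 1 (1989), 377–394.
- **[H]** M. A. R. M. Horácio, Multiply warped products with harmonic Weyl tensor and zero radial Weyl curvature, arXiv:2609.09759.
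- **[KN]** S. Kobayashi and K. Nomizu, *Foundations of Differential Geometry*, Vol. I, Interscience, 1963.
- **[K]** N. H. Kuiper, On conformally-flat spaces in the large, *Ann. of Math.* 50 (1949), 916–924.
- **[N]** K. Nomizu, On local and global existence of Killing vector fields, *Ann. of Math.* 72 (1960), 105–120.
- **[O]** M. Obata, The conjectures on conformal transformations of Riemannian manifolds, *J. Differential Geom.* 6 (1971), 247–258.
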